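\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\HH}{{\mathbb{H}}}
\newcommand{\NN}{{\mathbb{N}}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\inte}{\operatorname{int}}

\newtheorem{thm}{{\bf Theorem}}
\newtheorem{lem}[thm]{{\bf Lemma}}
\newtheorem{prop}[thm]{{\bf Proposition}}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\title[Aspherical fibered $2$-fold branched covers of $5$-manifolds]
{Aspherical fibered $2$-fold branched covers of $5$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every closed, connected, oriented $5$-manifold $M$ has an open book decomposition whose page is aspherical and has aspherical, $\pi_1$-injective boundary. We deduce that $M$ has aspherical $2$-fold branched covers that fiber over the circle with a fixed fiber and have arbitrarily large simplicial volume.
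\end{abstract}

\maketitle

\section{Introduction}
\label{section_intro}

By the branched virtual fibering theorem of Sakuma \cite{sakuma}, any closed, connected, oriented $3$-manifold has a surface bundle over the circle among its $2$-fold branched covers. Brooks \cite{brooks} found hyperbolic ones. Montesinos \cite{Mon} recovered both results from open book decompositions: if $M$ has an open book with page $P$, then the double of $P$ is the fiber of a $2$-fold cover of $M$ branched over two parallel copies of the binding. Hirose, Kalfagianni and Kin \cite{HKK} used this construction to produce covers of large volume, and asked whether the fiber can be kept fixed. They deduced a positive answer for $S^3$ from work of Futer, Purcell and Schleimer \cite{FPS}, and Oakley treated the general case.

\begin{thm}[Hirose--Kalfagianni--Kin \cite{HKK}, Oakley \cite{Oakley}]
\label{thm_three}
Let $M$ be a closed, connected, oriented $3$-manifold. For every large even $g$, there are $2$-fold branched covers of $M$ that fiber over $S^1$ with fiber of genus $g$ and are hyperbolic of arbitrarily large volume.
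\end{thm}

Open books exist on closed oriented manifolds of every odd dimension, by Lawson \cite{Lawson} and Quinn \cite{Quinn}, so fibered $2$-fold branched covers exist there too. These covers do not resemble hyperbolic manifolds. In dimension $5$, Quinn's page is built from handles of index at most $2$. Its double retracts onto it by a map inducing an isomorphism on $\pi_1$, so the double is never aspherical. On the other hand, hyperbolic $5$-manifolds that fiber over the circle do exist, by Italiano, Martelli and Migliorini \cite{IMM}.

In this paper we prove a $5$-dimensional version of Theorem \ref{thm_three}, with asphericity in place of hyperbolicity. We write $\|N\|$ for the simplicial volume of $N$.

\begin{thm}
\label{thm_main}
Let $M$ be a closed, connected, oriented smooth $5$-manifold. Then there are a closed, connected, aspherical $4$-manifold $\Phi$ and closed aspherical $5$-manifolds $N_\ell$, $\ell\in\NN$, such that
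\begin{itemize}
\item[(a)] $N_\ell$ is a $\Phi$-bundle over $S^1$,
\item[(b)] $N_\ell$ is a $2$-fold cover of $M$ branched over a smoothly embedded $3$-manifold, and
\item[(c)] $\|N_\ell\|\to\infty$ as $\ell\to\infty$.
\end{itemize}
\end{thm}

Most of the work goes into the following structure theorem. Throughout, \emph{aspherical} and \emph{$\pi_1$-injective} are understood component by component.

\begin{thm}
\label{thm_book}
Every closed, connected, oriented smooth $5$-manifold has an open book decomposition whose page $P$ and binding $\partial P$ are aspherical, with $\partial P$ $\pi_1$-injective in $P$.
\end{thm}

In dimension $3$ these properties hold for every page other than a disk. Thus Theorem \ref{thm_book} extends to dimension $5$ the full form of Alexander's theorem \cite{Alexander}.

Here is the plan of the proof. We sweep out $M$ by triangulated $4$-manifolds, using finitely many types of moves, and remove from every $4$-simplex a copy of one fixed surface. The surface is designed so that all exteriors are aspherical and each move takes place along a \emph{fibered} $3$-manifold. Joining each move to an inverse move by a tube then removes all critical points of the sweepout. This gives an aspherical open book on a connected sum of $M$ with copies of $S^1\times S^4$. We remove the extra summands by surgery inside the binding.

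Several ingredients come from earlier work. In Section \ref{section_marked} we use the link of five tori in $S^4$ found by Ivan\v si\'c \cite{Ivansic}, in the polyhedral form given by Martelli \cite{Martelli}; see also \cite{Erokhovets, LinMartelli}. We combine it with the hyperbolization method of Gromov, Davis and Januszkiewicz \cite{DJ} and its relative version \cite{DJW}. Lemma \ref{lem_adapted} is in the spirit of Stallings' completion of a link to a fibered link \cite{Stallings}. The cobordism $Z$ of Section \ref{section_proof} comes from the theory of cutting and pasting \cite{KKNO}.

Our method leaves the following open.

\begin{ques}
Do Theorems \ref{thm_main} and \ref{thm_book} hold in every odd dimension? In dimension $5$, can $\pi_1(N_\ell)$ be made word hyperbolic?
\end{ques}

The groups that we obtain contain $\Z^2$. The main obstacle in higher dimensions is that we have no analogue of Lemma \ref{lem_adapted}.

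\section{Marked manifolds and asphericity}
\label{section_marked}

We work in the PL category. Since $PL/O$ is $6$-connected, the page and the monodromy of a PL open book of dimension $5$ can be smoothed, and PL homeomorphic smooth manifolds of dimension at most $5$ are diffeomorphic \cite{HM}. So the PL statements imply the smooth ones. We recall that a PL map from a compact manifold to $S^1$ that is locally a coordinate projection is a fibration \cite[Essay II]{KS}.

Let $\Sigma_{g,m}$ denote the oriented surface of genus $g$ with $m$ boundary circles, and put $\Sigma_g=\Sigma_{g,0}$. Let $D$ be a disk with $\partial D=S^1=\R/\Z$.

\subsection{Markings}

A \emph{marking} of a compact manifold $X$ consists of a proper submanifold $F(X)$ of codimension $2$, a product neighborhood $F(X)\times D$ that meets $\partial X$ in $\partial F(X)\times D$, and a map
$$\theta: E(X)=X\setminus (F(X)\times\inte D)\longrightarrow S^1$$
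that restricts to the projection on $S(X)=F(X)\times\partial D$. We allow $\theta$ to be changed by a homotopy relative to $S(X)$. An \emph{open book} is a marking of a closed manifold for which $\theta$ can be chosen to be a fibration. Its \emph{binding} is $F(X)$, and its \emph{pages} are the fibers. A \emph{marked complex} is a finite regular cell complex $X$ with markings of its cells that agree under restriction. The spaces $F(X)$, $E(X)$, $S(X)$ are then the unions over the cells.

Sometimes we only have $\theta(x,u)=u+g(x)$ on $S(X)$, for some $g:F(X)\to S^1$. We then rotate the disks $\{x\}\times D$ by $g(x)$ to obtain a marking. We call this \emph{reframing}.

We enlarge markings as follows. Let $c$ be a closed submanifold of codimension $2$ with a neighborhood $c\times D$ in the interior of $E(X)$. After a homotopy, $\theta$ does not depend on the $D$-coordinate there. Regard $\Sigma_{0,3}$ as $D$ minus two disks. Fix a map $\psi:\Sigma_{0,3}\to S^1$ that vanishes near $\partial D$ and is a homeomorphism on each inner boundary circle, and such that $\psi^{-1}(0)$ connects the three boundary circles. To \emph{split} $c$ is to add two parallel copies of $c$ to $F(X)$, to replace $\theta$ by $\theta+\psi$ on $c\times\Sigma_{0,3}$, and to reframe.

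\subsection{Good markings}

A marked manifold or complex $X$ is \emph{good} if $E(X)$ and $S(X)$ are aspherical and $S(X)$ is $\pi_1$-injective in $E(X)$. Equivalently, the universal cover of each component of $E(X)$ is contractible, and so are the lifts of $S(X)$ to it. Here a \emph{lift} is a component of the preimage.

A good marked subspace $Y$ of a good $X$ is \emph{convex} if $E(Y)$ is $\pi_1$-injective in $E(X)$, and each lift of $E(Y)$ meets each lift of $S(X)$ in a connected or empty set. This relation is transitive.

\begin{lem}
\label{lem_glue}
\begin{itemize}
\item[(a)] Let $X$ be a graph of good marked spaces, in which each edge space is convex in the adjacent vertex spaces. Then $X$ is good, and its vertex spaces are convex.
\item[(b)] Let $X$ be a marked complex in which each cell is good and has convex boundary. Then $X$ is good, and each subcomplex is convex.
\end{itemize}
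\end{lem}

\begin{proof}
(a) The space $E(X)$ is a graph of aspherical spaces with $\pi_1$-injective edge maps. So it is aspherical and its vertex spaces are $\pi_1$-injective. A lift $\widetilde S$ of $S(X)$ is a graph of contractible spaces, and this graph maps to the Bass--Serre tree. By convexity the map is locally injective, and hence it is an embedding. Thus $\widetilde S$ is contractible, and meets each lifted vertex space in a connected or empty set.

(b) We use induction on the number of cells. Write $X=X_0\cup c$, where $c$ is any maximal cell and $X_0\cap c=\partial c$. By induction $\partial c$ is convex in $X_0$. By (a), $X$ is good and $X_0$ is convex. Every proper subcomplex lies in some such $X_0$.
\end{proof}

\subsection{Surfaces in $4$-manifolds}

\begin{prop}
\label{prop_drill}
Let $V$ be a compact oriented $4$-manifold with aspherical boundary. Then the interior of $V$ contains a closed surface $F'$ with a neighborhood $F'\times D$ such that $V\setminus(F'\times\inte D)$ is aspherical and has $\pi_1$-injective boundary.
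\end{prop}

\begin{proof}
Let $\Pi$ be the product of two pentagons. Label the two families of facets $a_i$ and $b_i$, $i\in\Z/5$, so that $a_i$ meets $a_{i\pm1}$ and $b_i$ meets $b_{i\pm2}$. The five squares $s_i=a_i\cap b_i$ are pairwise disjoint. Put $H_i=a_i\cup b_i$.
\medskip

\noindent
{\bf Claim 1.} There is a homeomorphism $\Pi\to\Delta^4$ that takes $H_0,\dots,H_4$ to the five facets.
\medskip

\noindent
Proof of Claim 1.
Let $H_I=\bigcap_{i\in I}H_i$. The permutation $i\mapsto i+1$ is induced by a symmetry of $\Pi$, and so is $i\mapsto 2i$, which exchanges the factors. They generate a $2$-transitive group, so we need only examine one set $I$ of each size. Denote intersections of facets by juxtaposition.
\begin{itemize}
\item $H_0$ consists of two prisms glued along a square.
\item $H_{\{0,1\}}$ is the pentagon $a_0a_1$, with the disjoint squares $a_0b_1$ and $b_0a_1$ each attached along an edge.
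\item $H_{\{0,1,2\}}$ is the path with edges $a_0a_1b_2$, $b_0a_1b_2$, $b_0a_1a_2$.
\item $H_{\{0,1,2,3\}}$ is the vertex $b_0a_1a_2b_3$, which is not in $H_4$.
\end{itemize}
Thus $H_I$ is a ball of dimension $4-|I|$ with boundary $\bigcup_{j\notin I}H_{I\cup\{j\}}$. The homeomorphism is built by coning, in order of increasing dimension. This proves Claim 1.
\medskip

Call a cubulated manifold with corners \emph{right-angled} if the link of each vertex lying on exactly $k$ facets is the join of a flag sphere with the simplex spanned by the $k$ inward normals. A simple polytope with flag dual complex is right-angled, when it is subdivided in the standard way into one cube for each vertex. The property passes to products. It is also preserved by gluing along facets, which merges the adjacent facets.

Truncate $\Pi$ along the squares $s_i$ to get a polytope $\Pi'$ with five new facets $s_i\times e$, where $e$ is an interval. Its dual complex comes from the join of two $5$-cycles by subdividing five edges, so it is flag. Next take a hexagon with consecutive sides $e,u,x,m,x',u'$, and glue $x$ to $x'$ so that $m$ closes up. The result is a right-angled annulus $R$. One of its boundary circles is $m$, and the other has the two sides $e$ and $u\cup u'$. Gluing $s_i\times R$ to $\Pi'$ along $s_i\times e$, for each $i$, gives a right-angled $4$-manifold $X$.

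If we fill $m$ with a disk, then $R$ becomes a bigon and the gluing merely undoes the truncation. Hence $X\cup\bigcup_i(s_i\times D)$ is homeomorphic to $\Pi$, with its facets corresponding to the $H_i$. By Claim 1 we may view $X$ as $\Delta^4\setminus\bigcup_i(s_i\times\inte D)$.

Attach a cone to each component of $\partial V$. Triangulate the result, with the cone points as vertices, and let $\mathcal K$ be the barycentric subdivision. It is a flag complex. Labeling its vertices by dimension defines a map $\mathcal K\to\Delta^4$ that is a homeomorphism on each $4$-simplex. The preimage of $\bigcup_i s_i\times D$ has the form $F'\times D$ and misses the vertices. So $F'$ is a closed surface. The preimage $J$ of $X$ is a cube complex. The link of each vertex of $J$ is the join of a flag sphere, the link of a simplex of $\mathcal K$, and one further point if the vertex lies on $F'\times\partial D$. These links are flag. By Gromov's criterion \cite[II.5.20]{BH}, $J$ is nonpositively curved. Moreover $F'\times\partial D$ is locally convex, and therefore $\pi_1$-injective, in $J$.

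We identify $V\setminus(F'\times\inte D)$ with the complement $J^\circ$ in $J$ of small open cones about the cone points. The rest of the argument is that of \cite{DJW}. Let $\widetilde J$ be the universal cover of a component of $J^\circ$, and let $\widehat J$ be obtained from it by coning off each lift of $\partial V$. Then $\widehat J$ is a simply connected cube complex. Covers of flag complexes are flag, so $\widehat J$ is CAT(0). Geodesic projection towards a cone point retracts $\widetilde J$ onto the corresponding lift of $\partial V$. This lift is therefore simply connected, so $\partial V$ is $\pi_1$-injective in $J^\circ$. Since $\partial V$ is aspherical, the lifts are contractible. Hence $\widetilde J$ is homotopy equivalent to $\widehat J$, which is contractible.
\end{proof}

\begin{lem}
\label{lem_ball}
Let $W$ be a $4$-ball. Suppose that $\partial W$ has a good marking in which $F(\partial W)$ has at least two components. Then the marking extends to a good marking of $W$ such that $\partial W$ is convex and $F(\partial W)$ bounds a single component of $F(W)$.
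\end{lem}

\begin{proof}
Orient the link $F(\partial W)$ so that $\theta$ represents the linking number with it. Let $G\subset W$ be a connected oriented surface bounded by this link, and let $V$ be its exterior. The linking class extends over $V$, and so does $\theta$. It has degree one on the normal circles of $G$. After a homotopy it therefore defines a framing of $G$ that extends the given one.

Since $G$ is not a disk, $\partial V=E(\partial W)\cup(G\times S^1)$ is a union of aspherical manifolds along $\pi_1$-injective tori. So $\partial V$ is aspherical. Apply Proposition \ref{prop_drill} to $V$, and split the resulting surface $F'$. Then
$$E(W)=\big(V\setminus(F'\times\inte D)\big)\cup(F'\times\Sigma_{0,3})$$
is aspherical with $\pi_1$-injective boundary. Hence $W$ is good and $E(\partial W)$ is $\pi_1$-injective. Each lift of $\partial V$ is a tree of lifts of $E(\partial W)$ and of $G\times S^1$, and two of these meet in at most one plane. So $\partial W$ is convex.
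\end{proof}

\section{Triangulations and open book decompositions}
\label{section_triangulations}

This section contains two further lemmas for the proof of Theorem \ref{thm_book}.

\subsection{Open books of triangulated $3$-manifolds}

\begin{lem}
\label{lem_adapted}
Let $Q$ be a closed, oriented, triangulated $3$-manifold. For every sufficiently large $p$, there is an open book on $Q$ such that
\begin{itemize}
\item[(a)] the binding misses the $1$-skeleton, and $\theta$ is null-homotopic on the $1$-skeleton,
\item[(b)] the binding meets each triangle transversely in $2p$ points, and
\item[(c)] each tetrahedron, with the restricted marking, is good and has convex boundary.
\end{itemize}
\end{lem}

\begin{proof}
We may assume that $Q$ is connected. Start with any open book with nonempty binding \cite{Alexander}, where $\theta$ is a fibration. A page can be isotoped into a thin neighborhood of a graph, so we may assume that it misses the $1$-skeleton. Then (a) holds, and our later changes take place away from the $1$-skeleton. We keep the binding transverse to the triangles, with a thin neighborhood that meets them in meridian disks.

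Call a path \emph{ascending} if $\theta$ is strictly increasing on it, and \emph{horizontal} if $\theta$ is constant on it. We can split an ascending knot $c$ that is transverse to the triangles. To do so, take a neighborhood $c\times D$ whose disks lie in pages, and tilt the triangles slightly so that they meet it in such disks. The new map $\theta$ is still a fibration, since it increases along the circles $c\times\{y\}$.

The \emph{strands} of a tetrahedron $\sigma$ are the components of $F(\sigma)$. Two strands are \emph{adjacent} if their neighborhoods are joined by a horizontal arc in the interior of $\sigma$. We say that $\sigma$ is \emph{chained} if any two of its strands are connected by a chain of adjacent strands.
\medskip

\noindent
{\bf Claim 1.} We may assume that the binding meets every triangle and that every tetrahedron is chained.
\medskip

\noindent
Proof of Claim 1.
Divide each $E(\sigma)$ into small simplices on which $\theta$ is affine. Choose a generic point in each small tetrahedron and in each small triangle interior to $E(\sigma)$. Joining incident ones by segments gives a connected graph $\Gamma_\sigma$.

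The pages are connected, so any finite family of disjoint short ascending arcs lies on an ascending knot. Choose an ascending knot $T$, transverse to the $2$-skeleton, that crosses every triangle and contains the vertices of all the $\Gamma_\sigma$. We also require that, for each strand, $T$ contains a point joined to that strand by a short horizontal arc. Join each component of $T\cap\sigma$ to a vertex of $\Gamma_\sigma$ by a generic segment in a small tetrahedron. Let $\Gamma$ be the union of $T$, the graphs $\Gamma_\sigma$ and these segments. Each $\Gamma\cap\sigma$ is connected.

Every edge of $\Gamma$ is ascending in one direction and has its ends on $T$. Hence some closed ascending path traverses all the edges. Perturb it to an ascending knot $c$. If two components of $c\cap\sigma$ run past the same point of $\Gamma\cap\inte\sigma$, then both meet the page through that point nearby. So they are joined by a short horizontal arc. Likewise each strand of $\sigma$ is joined to $c\cap\sigma$ by a horizontal arc. Now split $c$. These arcs continue through $\psi^{-1}(0)$ to both copies of $c$, and Claim 1 follows.
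\medskip

Near a point where the binding crosses a triangle, take coordinates in which the binding is the $z$-axis and the pages are vertical half-planes. Bend the triangle locally into the shape $x=z^3-\varepsilon z$, so that one crossing becomes three. On each side of the triangle, the new strand is joined to the old one by a horizontal arc in the plane $y=0$. So the tetrahedra remain chained. Each triangle has an even number of crossings by (a). By repeating this move we obtain (b), for any large $p$.

The group $H_1(E(\sigma))$ is freely generated by the meridians of the strands. The coordinates of a knot in this basis are its linking numbers with the strands. Since $\sigma$ is chained, there is a closed path in $\inte \sigma$ that visits every strand and consists of horizontal arcs and paths along the neighborhoods of strands. Insert many positive turns about each strand, and tilt the horizontal arcs slightly. This gives an ascending knot $c_\sigma\subset\inte\sigma$ whose linking number with every strand is positive. Split all the knots $c_\sigma$. This preserves (a) and (b).
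\medskip

\noindent
{\bf Claim 2.} The resulting open book satisfies (c).
\medskip

\noindent
Proof of Claim 2.
Both copies of $c_\sigma$ link all the old strands. So the strands cannot be separated into two nonempty sets by a sphere in $E(\sigma)$, or by a disk with boundary in $E(\partial\sigma)$. Thus $E(\sigma)$ is irreducible, hence aspherical, and $E(\partial\sigma)$ is incompressible, hence $\pi_1$-injective. The annuli of $S(\sigma)$ are $\pi_1$-injective because meridians have infinite order in homology. The tori of $S(\sigma)$ are $\pi_1$-injective because $E(\sigma)$ is irreducible and is not a solid torus.

Finally, suppose that a lift of $E(\partial\sigma)$ contained both boundary lines of a lift of an annulus. Then two boundary lines of the universal cover of $E(\partial\sigma)$ would have the same stabilizer. This is impossible since $\chi(E(\partial\sigma))<0$. So $\partial\sigma$ is convex, which proves Claim 2 and the lemma.
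\end{proof}

\subsection{Moves on triangulated $4$-manifolds}

Consider the following triangulated $4$-spheres $L=A\cup B$, each divided into two submanifolds with common boundary $Q$.
\begin{itemize}
\item[(P$_a$)] For $0\le a\le 6$: $L=\partial\Delta^5$, $A$ is a union of $a$ facets, and $B$ is the union of the others.
\item[(H$_i$)] For $1\le i\le 4$: $A=\partial\Delta^i\times\Delta^{5-i}$ and $B=\Delta^i\times\partial\Delta^{5-i}$, barycentrically subdivided.
\end{itemize}
In each case some simplicial reflection of $L$ preserves $A$ and $B$.

The corresponding \emph{move} replaces a closed triangulated $4$-manifold $Y=C\cup A$ by $C\cup B$. Its \emph{trace} is $Y\times[0,1]$ with a $5$-ball bounded by $L$ attached along $A\times\{1\}$. We allow distinct simplices to have the same vertices. The moves P$_1,\dots,$ P$_5$ are the bistellar moves, and the others attach handles. The \emph{inverse} of P$_a$ is P$_{6-a}$, and that of H$_i$ is H$_{5-i}$.

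\begin{lem}
\label{lem_moves}
Every closed, connected, oriented $5$-manifold $M$ is the trace of a sequence of moves from $\emptyset$ to $\emptyset$ that can be partitioned into pairs of moves of inverse types.
\end{lem}

\begin{proof}
We first note that two simplicial triangulations of a closed PL $4$-manifold $Y$ are related by bistellar moves whose trace is $Y\times[0,1]$, relative to its ends. It suffices to treat a triangulation and a subdivision of it. Pass to the barycentric subdivision by stellar moves. Then, for the original simplices $\sigma$ in order of increasing dimension, replace the coned triangulation of $\sigma$ by the prescribed one, inside the star of the barycenter of $\sigma$. Each step retriangulates a ball relative to its boundary. By the relative form of Pachner's theorem \cite{Pachner, Casali}, such a step is a sequence of bistellar moves inside the ball. The assertion about the trace follows from the Alexander trick.

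Take a handle decomposition of $M$ with $h_i$ handles of index $i$, where $h_0=h_5=1$. By adding cancelling pairs of indices $(1,2)$ or $(3,4)$ we arrange that $h_1=h_4$. Then $h_2=h_3$, since $\chi(M)=0$. Before attaching a handle, retriangulate the current level so that the attaching region is a copy of the standard $A$. This is possible because a triangulation of the boundary of a PL manifold extends over the manifold. We obtain a sequence of moves with trace $M$, in which the handle moves are paired.

Let $m_a$ be the number of moves P$_a$. The total changes in the numbers of vertices and edges are zero, and paired moves contribute nothing to them. Counting vertices gives $m_1=m_5$. Counting edges then gives $m_2=m_4$.

The move P$_3$ is its own inverse, so we need $m_3$ to be even. Add six facets of $\partial\Delta^6$ one at a time. This builds a ball with boundary $\partial\Delta^5$ by the moves P$_0$, P$_1,\dots,$ P$_5$. If $m_3$ is odd, use this ball in place of the $0$-handle.
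\end{proof}

\section{Proof of Theorem \ref{thm_book}}
\label{section_proof}

The page of an open book on $M$ is homotopy equivalent to an infinite cyclic cover of $E(M)$. So Theorem \ref{thm_book} is a consequence of the next statement, whose last clause is needed in Section \ref{section_volume}.

\begin{thm}
\label{thm_precise}
Every closed, connected, oriented $5$-manifold $M$ has a good open book. It can be chosen so that one component of the binding is $\Sigma_2\times S^1$.
\end{thm}

\begin{proof}
We begin by marking the simplex $\Delta^4=[01234]$. Take the barycentric subdivisions of the finitely many $3$-manifolds $Q$ that occur in the list of moves. Labeling vertices by dimension identifies each of their tetrahedra with $[0123]$. Apply Lemma \ref{lem_adapted} to all of them with the same $p$, and homotope $\theta$ to be zero on the $1$-skeleta.

Each triangle then contains $p$ marking disks of each orientation. Any two such markings of a triangle are isotopic relative to the boundary. Indeed, we can first match the disks, and then match the homotopy classes of $\theta$ by turning the disks through full turns. So after an isotopy, every triangle carries one standard marking with respect to the order of its vertices.

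For every tetrahedron $\sigma$ of every $Q$, insert into $\Delta^4$ a $3$-cell $X_\sigma$ obtained by pushing the interior of $[0123]$ inwards. Choose these cells with disjoint interiors. They divide $\Delta^4$ into $4$-balls. We mark the cells as follows.
\begin{itemize}
\item The ten triangles get the standard marking.
\item The cell $X_\sigma$ gets the marking of $\sigma$. Each facet of $\Delta^4$ gets the marking of an arbitrarily chosen $\sigma$, respecting the order of vertices.
\item The boundary of each $4$-cell is now good, by Lemma \ref{lem_glue}(b). Its link has at least two components, since each $3$-cell contains two closed strands. We extend the marking by Lemma \ref{lem_ball}.
\end{itemize}
Every cell is good and has convex boundary. The $4$-cell at the vertex $4$ contains all ten triangles. So its marking has a connected component $G$ that contains all the marked points of these triangles.

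The barycentric subdivision of any triangulated $4$-manifold maps to $\Delta^4$ by the dimension labels. We give it the pulled back cell structure and marking. In particular this applies to the levels of a sequence of moves for $M$, which we choose as in Lemma \ref{lem_moves}.

Consider one pair of moves
$$C\cup A\ \longrightarrow\ C\cup B,\qquad C'\cup B\ \longrightarrow\ C'\cup A.$$
Using the reflection of $L$ if necessary, identify their two $5$-balls so that $M$ induces opposite orientations on them. Each barycentric tetrahedron $\sigma$ of $Q$ is the face $[0123]$ of one barycentric $4$-simplex of $A$. Let $Q_*\subset A$ be the union of the cells $X_\sigma$ in these simplices. As a marked manifold, $Q_*$ is the open book chosen on $Q$.

Write $A=U\cup A_*$, where $U$ is the region between $Q$ and $Q_*$, and $\partial A_*=Q_*$. In the same way $B=U\cup B_*$, with an identical marked copy of $U$. Put $C_*=C\cup U$ and $C'_*=C'\cup U$. The two moves now read
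$$C_*\cup A_*\ \longrightarrow\ C_*\cup B_*,\qquad C'_*\cup B_*\ \longrightarrow\ C'_*\cup A_*.$$
We have only pushed $Q$ across the balls that make up $U$, so the traces are unchanged.

Let $O$ be an octagon. Glue the four products
$$C_*\times[0,1],\quad A_*\times[0,1],\quad C'_*\times[0,1],\quad B_*\times[0,1],$$
in this cyclic order, to four alternate sides of $Q_*\times O$ along their subsets $Q_*\times[0,1]$. Let the directions of $[0,1]$ alternate, in such a way that we get a cobordism
$$Z:\ (C_*\cup A_*)\sqcup(C'_*\cup B_*)\ \longrightarrow\ (C_*\cup B_*)\sqcup(C'_*\cup A_*).$$
Mark $Z$ by pulling back the markings of the four pieces and of $Q_*$, with $\theta$ chosen to be a fibration on $E(Q_*)$. The ends of $Z$ are the four marked levels, up to inserted collars of $Q_*$ and homotopies of $\theta$.

Do this for all $k$ pairs of moves. Each nonempty level $Y$ appears once as an incoming end and once as an outgoing end. Join these ends by a product $Y\times[0,1]$ that carries the homotopy between their maps $\theta$. The result is a closed marked $5$-manifold $M'$.

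Each $Z$ contains a $4$-sphere
$$\big((A_*\sqcup B_*)\times\{\tfrac12\}\big)\cup(Q_*\times\delta),$$
where $\delta$ is an arc joining the midpoints of two opposite sides of $O$. It cuts $Z$ into the traces of the two moves, each with an open ball removed. Call these spheres $L_1,\dots,L_k$. Cutting $M'$ along them and capping with balls gives $M$. By our choice of identifications, $M'$ is orientable.
\medskip

\noindent
{\bf Claim 1.} The marking of $M'$ is a good open book, after changing $\theta$ and reframing.
\medskip

\noindent
Proof of Claim 1.
Collapse the intervals and the octagon in $Z$. This gives a map onto the marked complex $C_*\cup A_*\cup C'_*\cup B_*$, which is a homotopy equivalence on the pairs $(E,S)$. The four levels are subcomplexes of this complex. By Lemma \ref{lem_glue}(b), $Z$ is good and each of the four levels is convex in it. By Lemma \ref{lem_glue}(a), $M'$ is good.

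Let $f:M'\to\R/\Z$ be the $[0,1]$-coordinate on all the products. Extend it over each $Q_*\times O$ as a function on $O$ that agrees with the obvious extension of this coordinate near $\partial O$. For a large integer $n$, put
$$\varphi=nf+\theta:E(M')\to S^1.$$
Near the products, $\varphi$ is strictly increasing in the $[0,1]$-direction. On $E(Q_*)\times O$ we have $\varphi(x,y)=\theta(x)+nf(y)$, and $\theta$ is a fibration of $E(Q_*)$. In both cases $\varphi$ is locally a coordinate projection, so $\varphi$ is a fibration. On $S(M')$ it has the form $(x,u)\mapsto u+nf(x)$. Replacing $\theta$ by $\varphi$ and reframing proves Claim 1.
\medskip

Let $F=F(M')$ be the binding. It is a closed, orientable, aspherical $3$-manifold.
\medskip

\noindent
{\bf Claim 2.} Some component $F_0$ of $F$ contains a link $\gamma$ such that surgery on $M'$ along $\gamma$, with any framing, gives $M$.
\medskip

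\noindent
Proof of Claim 2.
Cut $M'$ along the spheres $L_j$, to get $M$ minus $2k$ balls. Each barycentric $4$-simplex of a level carries a copy of $G$, and two copies meet if their simplices share a triangle. Each punctured trace collapses, together with its part of the binding, onto a complex such as $C_*\cup A_*\cup B_*$. In each component of this complex the copies of $G$ have connected union. Since $M$ is connected, all copies of $G$ lie in one component of the cut binding. This includes the copies on both sides of each $L_j$.

Choose disjoint arcs in this component, the $j$-th of which joins two corresponding points on the two sides of $L_j$. They close up to disjoint circles $\gamma_j\subset F$ such that $\gamma_j$ crosses $L_j$ once and misses the other spheres. The sets $\gamma_j\cup L_j$ have disjoint regular neighborhoods, each a punctured $S^1\times S^4$. They display $M'$ as $M\#k(S^1\times S^4)$. Surgery on $S^1\times\{pt\}\subset S^1\times S^4$ gives $S^5$ with either framing. So $\gamma=\bigcup_j\gamma_j$ proves Claim 2.
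\medskip

By Myers \cite{Myers}, $\gamma$ is concordant, and hence homotopic, in $F_0$ to a link with hyperbolic exterior. Homotopic links in a $5$-manifold are isotopic, so we may assume that $\gamma$ itself is hyperbolic in $F_0$. By Thurston's Dehn surgery theorem \cite{Thurston}, some integral surgery on $\gamma$ turns $F_0$ into a hyperbolic manifold. Let $F_1$ be the aspherical $3$-manifold obtained from $F$ by this surgery. Let $W$ be $F\times[0,1]$ with the corresponding $2$-handles attached, so that $\partial W=F\sqcup F_1$.

The manifold $W\times D$ is the trace of a surgery on $F\times D$ along $\gamma$. The result of that surgery is the rest of $\partial(W\times D)$, namely $(W\times S^1)\cup(F_1\times D)$. By Claim 2,
$$M=E(M')\cup(W\times S^1)\cup(F_1\times D).$$

It remains to make the middle piece aspherical. Choose a copy of $\Sigma_2\times D$ in a ball in $W$. Apply Proposition \ref{prop_drill} to $W\setminus(\Sigma_2\times\inte D)$, to get a surface $F'$. Starting from the empty marking of $W$ with $\theta=0$, split $\Sigma_2$ and $F'$. Then $E(W)$ is aspherical with $\pi_1$-injective boundary, and $\theta=0$ on $\partial W$. Put
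$$F(M)=F_1\sqcup(F(W)\times S^1),\qquad E(M)=E(M')\cup_{F\times S^1}(E(W)\times S^1).$$
The fibration of $E(M')$ extends over $E(W)\times S^1$ by $(x,t)\mapsto\theta(x)+t$. After reframing, this is an open book on $M$. The two parts of $E(M)$ are aspherical, and their boundaries are aspherical and $\pi_1$-injective. So the open book is good. Its binding has $\Sigma_2\times S^1$ among its components.
\end{proof}

\section{Large volume vs.\ fixed fiber}
\label{section_volume}

We now deduce Theorem \ref{thm_main}. Simplicial volume need not be additive along hypersurfaces with nonamenable fundamental group, so we need a direct lower bound. Its proof adapts Gromov's use of trees in bounded cohomology \cite{Gromov}. Let $v_3$ be the volume of the regular ideal tetrahedron. For a hyperbolic knot $K\subset S^3$, let $E_K$ be its exterior and $\vol(K)$ the volume of its complement.

\begin{lem}
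\label{lem_volume}
Suppose that a closed, connected, oriented $5$-manifold $N$ contains $X=\Sigma_2\times E_K$ as a $\pi_1$-injective submanifold. Then $\|N\|\ge 4\,\vol(K)/v_3$.
\end{lem}

\begin{proof}
Let $H=\pi_1(X)$, and let $\widetilde X$ be the lift of $X$ to the universal cover $\widetilde N$ that is stabilized by $H$. Since $\widetilde N$ is simply connected, each component of $\widetilde N\setminus\widetilde X$ is attached to a single boundary component of $\widetilde X$.

The group $H$ acts on $\HH^2$ and on $\HH^3$ through its two factors. Choose an $H$-equivariant map $q:\widetilde N\to\HH^2$ that extends the projection of $\widetilde X$. Define an $H$-equivariant function $r:\widetilde N\to\HH^3\cup\partial\HH^3$ as follows. On the interior of $\widetilde X$ it is the projection. It sends each boundary component of $\widetilde X$, together with the complementary component attached to it, to the corresponding cusp point. For a singular simplex in $\widetilde N$ with vertices $x_0,\dots,x_5$, put
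$$\beta=\mathrm{area}(qx_0,qx_1,qx_2)\cdot\vol(rx_2,rx_3,rx_4,rx_5),$$
using the signed area and volume of geodesic simplices. This is a cup product of $H$-invariant cocycles, and $|\beta|\le\pi v_3$. It vanishes on simplices that miss the interior of $\widetilde X$. On $(X,\partial X)$ it represents the cross product of the two volume classes, so its value on $[X,\partial X]$ is $4\pi\,\vol(K)$.

At most one translate $g\beta$, for $g\in\pi_1(N)/H$, is nonzero on a given simplex. Indeed, suppose that $\beta$ is nonzero on it, and let $g\notin H$. Let $\Omega$ be the component of $\widetilde N\setminus\widetilde X$ that contains $g\widetilde X$. The points $x_2,\dots,x_5$ have distinct images under $r$, so at least three of them lie outside $\Omega$. The set $\widetilde N\setminus\Omega$ is connected and misses $g\widetilde X$. So these three points lie in one complementary component of $g\widetilde X$, and $g\beta$ vanishes on the simplex.

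Thus $\sum_g g\beta$ descends to a cocycle on $N$ of norm at most $\pi v_3$. Its value on a fundamental cycle equals the value of $\beta$ on the full preimage of that cycle in $\widetilde N/H$. By excision, this is the value of $\beta$ on $[X,\partial X]$. Hence $\pi v_3\|N\|\ge4\pi\,\vol(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By \cite[Theorem 1]{FPS}, there are hyperbolic fibered knots $K_\ell\subset S^3$ of one fixed genus $g$ with $\vol(K_\ell)\to\infty$. Let $k_\ell\subset S^1\times D$ be the connected sum of the core with $K_\ell$, and let $V_\ell$ be its exterior in $S^1\times D$. The projection $S^1\times\partial D\to\partial D$ extends to a fibration of $V_\ell$ that has degree one on the meridian of $k_\ell$ and has fiber $\Sigma_{g,2}$. Also, $V_\ell$ is the union of $E_{K_\ell}$ and $\Sigma_{0,3}\times S^1$ along an incompressible torus.

Take the open book of Theorem \ref{thm_precise}, with page $P_0$. Inside the neighborhood $\Sigma_2\times S^1\times D$ of the special binding component, replace that component by $\Sigma_2\times k_\ell$. We get a good open book on $M$ with binding $F_\ell$, whose exterior and page are
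$$E_\ell=E(M)\cup(\Sigma_2\times V_\ell),\qquad P=P_0\cup_{\Sigma_2\times S^1}(\Sigma_2\times\Sigma_{g,2}).$$
The page $P$ does not depend on $\ell$. It is connected, because $E_\ell$ is connected and $\theta$ has degree one on a meridian. Let $\Phi$ be the double of $P$.

We finish with the construction of Montesinos \cite{Mon}. The annulus is a $2$-fold cover of $D$ branched over two points, and this cover is trivial over $\partial D$. Hence two copies of $E_\ell$, joined by $F_\ell\times\Sigma_{0,2}$, form a $2$-fold cover $N_\ell$ of $M$ branched over two parallel copies of $F_\ell$. This proves (b).

The two copies of $E_\ell$ are glued by $(x,u)\mapsto(x,-u)$ along $F_\ell\times S^1$, which is aspherical and $\pi_1$-injective in both. So $N_\ell$ is aspherical. The fibrations $\theta$ on the first copy and $-\theta$ on the second fit together, and the resulting fiber is $\Phi$. This proves (a), and shows that $\Phi$ is aspherical.

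Finally, $\Sigma_2\times E_{K_\ell}$ is $\pi_1$-injective in $N_\ell$. Lemma \ref{lem_volume} gives $\|N_\ell\|\ge4\,\vol(K_\ell)/v_3$, and (c) follows.
\end{proof}

\end{document}
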